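# The sharp rate and the second-order constant in the asymptotic equipartition property for diagrams of probability spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matveev and Portegies proved that the $n$-th tensor power of a diagram of finite probability spaces is within entropy distance $O(\sqrt{n\ln^3 n})$ of a homogeneous diagram. We show that the distance to the nearest homogeneous diagram is $\sigma\sqrt n+o(\sqrt n)$. We identify $\sigma$ as the expected seminorm of a Gaussian vector. It is positive whenever some space in the diagram is non-uniform, and it can be positive even when all spaces are uniform. For the asymptotic entropy distance we reduce the error to $O(\ln n)$. We also extend the equipartition property from independent sequences to all stationary ergodic processes.

## 1. Introduction

### Setting

Logarithms are natural. Fix a finite poset $G$, viewed as a category, with an object $0$ that has an arrow to every object. Put $g=|G|$.

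A *diagram* (a complete configuration in [1]) is a random variable $X$ in a finite set $S$, together with maps $f_i:S\to S_i$ for $i\in G$. Here $f_0$ is the identity, and $f_j$ factors through $f_i$ whenever $i\to j$. We write $X_i=f_i(X)$. The independent product, with maps applied coordinatewise, is $X\otimes Y$, and $X^n$ is the $n$-th power.

An *automorphism* is a measure-preserving permutation of the support that permutes the fibres of each $f_i$. A diagram is *homogeneous* if its automorphisms act transitively on the support.

The intrinsic and asymptotic entropy (Kolmogorov–Sinai) distances are
$$
k(X,Y)=\min\sum_{i\in G}\big(H(X_i|Y_i)+H(Y_i|X_i)\big),\qquad
\kappa(X,Y)=\lim_{m\to\infty}\frac{k(X^m,Y^m)}m .
$$
The minimum is over all couplings of $X$ and $Y$. This agrees with the definition in [1], since minimal two-fans of diagrams correspond to couplings of their initial spaces. Put
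$$
\delta(X)=\inf\{k(X,Y): Y\text{ is homogeneous}\}.
$$

### Previous results

The main theorem of Matveev and Portegies [1, Theorem 6.1] says that, if $X$ has $N$ atoms and $n\ge N$, then
$$
\delta(X^n)\le C(N,g)\sqrt{n\ln^3 n}.
$$
The same bound appears in [2] and is the one used in the sequels [3, 4]. I know of no later improvement, for either $k$ or $\kappa$.

Two narrower problems are well understood. The entropy vector of a type class is within $O(\ln n)$ of that of $X^n$, a fact underlying the theorem of Chan and Yeung [5]. For a single space, second-order source coding is governed by the variance of the information function (Strassen [6]). Neither result gives an upper bound on the distance between general diagrams.

### New results

Let $X$ have law $p$, with full support on $S$, and let $N=|S|$. Let $T^{(n)}$ be a most probable type class of $X^n$, with the uniform law. It is a homogeneous diagram.

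**Theorem A (rates).** For every diagram $X$ and every $n\ge1$,
$$
k(X^n,T^{(n)})\le 30\,g\sqrt{nN}\,\ln(eN),\qquad
\kappa(X^n,T^{(n)})\le 4gN\ln(enN).
$$

For another law $q$ on $S$, let $X(q)$ be the diagram with law $q$ and the same maps. Let $\zeta$ be the centred Gaussian vector in $\mathbb R^S$ with covariance $\operatorname{diag}(p)-pp^{\mathsf T}$. Its support is the hyperplane $\mathbb R^S_0$ of vectors with coordinate sum zero.

**Theorem B (exact second-order asymptotics).** The limit
$$
\|\xi\|_X=\lim_{s\downarrow0}\frac{\kappa(X(p+s\xi),X)}s
$$
exists and defines a seminorm on $\mathbb R_0^S$. Put $\sigma(X)=\mathbb E\|\zeta\|_X$. Then
$$
\sigma(X)\sqrt n-O_X(\ln n)\ \le\ \delta(X^n)\ \le\ k(X^n,T^{(n)})\ \le\ \sigma(X)\sqrt n+o(\sqrt n).
$$

Thus type classes are optimal, up to $o(\sqrt n)$, among all homogeneous diagrams.

**Theorem C (the constant).**

(a) Let $p_i$ be the law of $X_i$ and let $V_i=\operatorname{Var}(\ln p_i(X_i))$. Then
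$$\sigma(X)\ge\sqrt{2/\pi}\,\sum_{i\in G}\sqrt{V_i},$$
with equality if $G$ is a chain. In particular, $\delta(X^n)=\Theta(\sqrt n)$ if some $X_i$ is not uniform.

(b) Let $X$ be the disjoint union, at every level, of homogeneous diagrams $Y$ and $Y'$, each with weight $1/2$. Then $\sigma(X)=\kappa(Y,Y')/\sqrt{2\pi}$.

(c) Let $X_1\leftarrow X\to X_2$ be a uniformly random edge of a bipartite graph with its two endpoints. Suppose that, for some $j$, the number of closed walks of length $2j$ starting with a given edge depends on that edge. Then $\sigma(X)>0$.

Part (b) shows that a general formula for $\sigma$ must encode $\kappa$. Part (c) shows that the information functions do not determine $\sigma$. For example, the hexagonal prism is cubic and bipartite, so all $V_i$ vanish. Some of its edges lie on one 4-cycle and others on two, so $\sigma>0$.

Finally, diagrams map to a Banach space by $X\mapsto[X]$, with $\|[X]-[Y]\|=\kappa(X,Y)$; see Section 2.

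**Theorem D (stationary processes).** Let $(Z_t)_{t\in\mathbb Z}$ be a stationary process in $S$ with entropy rate $h$. Regard $Z^{(n)}=(Z_1,\dots,Z_n)$ as a diagram using the coordinatewise maps, and put $\varepsilon_n=H(Z^{(n)})/n-h$.

(a) The tropical limit $z=\lim_n[Z^{(n)}]/n$ exists, and $\|[Z^{(n)}]/n-z\|\le2g\varepsilon_n$.

(b) If the process is ergodic, then $\delta(Z^{(n)})=o(n)$.

In [1, §9.4], the tropical limit was obtained for single spaces, assuming finite mutual information between past and future.

## 2. Preliminaries

We use the following elementary facts from [1, §4]. Both $k$ and $\kappa$ are pseudometrics, and $\kappa\le k$. Each $d\in\{k,\kappa\}$ satisfies
$$
d(X\otimes X',Y\otimes Y')\le d(X,Y)+d(X',Y'),
$$
$$
\sum_i|H(X_i)-H(Y_i)|\le d(X,Y)\le g\big(H(X)+H(Y)\big).\tag{1}
$$

Let $A$ be a finite random variable jointly distributed with $X$, and write $X|a$ for the diagram conditioned on $A=a$. The slicing inequality is
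$$
k(X,Y)\le\sum_a\mathbb P(A=a)\,k(X|a,Y)+2gH(A).\tag{2}
$$
To prove it, mix the optimal couplings and use $H(X_i|Y_i)\le H(X_i|Y_i,A)+H(A)$ and its symmetric counterpart.

By [3], there is a real Banach space $\mathbf B$ and a map $X\mapsto[X]\in\mathbf B$ such that
$$
[X\otimes Y]=[X]+[Y],\qquad \|[X]-[Y]\|=\kappa(X,Y).
$$
We recall the reason. If $\kappa(X\otimes Z,Y\otimes Z)=d$, replacing factors one at a time gives $\kappa(X^m\otimes Z,Y^m\otimes Z)\le md$. Hence $m\kappa(X,Y)\le md+2gH(Z)$ for all $m$. So $\kappa$ is translation invariant, an observation attributed in [3] to Fritz. It therefore defines a seminorm on the rationalised Grothendieck group of diagrams, and $\mathbf B$ is the Hausdorff completion of that group.

## 3. Uniformisation by a random symmetry

The following lemma is an exact entropic form of Ahlswede's covering lemma [7]. For an abelian group acting on itself, Tao [8, Theorem 4.1] proved a version of (b) with an unspecified multiplicative constant. We give a direct proof for all transitive actions, with leading constant one.

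Put $\psi(D)=D+2\ln(D+3)+7$. This function is increasing and concave for $D\ge0$.

**Lemma 1.** Let a finite group $\Gamma$ act transitively on a set $T$, and let $Z\in T$ have law $\mu$. Each of the following bounds is achieved by some random $\gamma\in\Gamma$, dependent on $Z$, for which $\gamma Z$ is exactly uniform:

(a) $H(\gamma)\le\ln K+3$, if $\mu\le K/|T|$ pointwise;

(b) $H(\gamma)\le\psi(D)$, where $D=\ln|T|-H(Z)$.

*Proof.* (a) Note that $K\ge1$. Start with $\mu_0=\mu$ and the uniform law $\nu_0$. We construct decreasing sequences of nonnegative measures $\mu_j,\nu_j$ with a common mass $\rho_j$.

All these measures are bounded pointwise by $K/|T|$. Therefore, by transitivity,
$$
\frac1{|\Gamma|}\sum_{\gamma,x}\min\big(\mu_{j-1}(x),\nu_{j-1}(\gamma x)\big)
\ge\frac{|T|}{K|\Gamma|}\sum_{\gamma,x}\mu_{j-1}(x)\nu_{j-1}(\gamma x)
=\frac{\rho_{j-1}^2}K .
$$
Choose $\gamma_j$ so that $m_j(x)=\min(\mu_{j-1}(x),\nu_{j-1}(\gamma_jx))$ has mass at least $\rho_{j-1}^2/K$. Set
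$$\mu_j=\mu_{j-1}-m_j,\qquad \nu_j=\nu_{j-1}-(\gamma_j)_*m_j.$$
Then $\rho_j\le\rho_{j-1}(1-\rho_{j-1}/K)\le\rho_{j-1}/(1+\rho_{j-1}/K)$. By induction, $\rho_j\le K/(K+j)$.

Since $\rho_j\to0$, the formula $\mathbb P(J=j,Z=x)=m_j(x)$ defines a joint law in which $Z\sim\mu$ and $\gamma_JZ$ is uniform. Moreover, $J$ is stochastically dominated by $\lceil R\rceil$, where $\mathbb P(R>y)=K/(K+y)$ for $y\ge0$.

The numbers $w_j=K/((K+j-1)(K+j))$, $j\ge1$, decrease and sum to one. Hence
$$
H(J)\le\mathbb E\ln\frac1{w_J}\le\mathbb E\ln\frac1{w_{\lceil R\rceil}}
\le\ln(2K)+2\,\mathbb E\ln\frac{K+R}K=\ln(2K)+2.
$$
The last equality holds because $K/(K+R)$ is uniform on $(0,1)$. Take $\gamma=\gamma_J$.

(b) Put $\varphi=|T|\mu$ and $Q=\max(0,\lceil\ln\varphi(Z)\rceil)$. We have $\mathbb E\ln\varphi(Z)=D$. The negative part of $\ln\varphi(Z)$ has mean at most $1/e$, because $u\ln(1/u)\le1/e$. Thus $\mathbb EQ\le D+2$. Comparison with a geometric law gives $H(Q)\le1+\ln(D+3)$.

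Given $Q=l$, apply (a) with $K=e^l/\mathbb P(Q=l)$. Then $\gamma Z$ is uniform, and
$$
H(\gamma)\le H(Q)+H(\gamma|Q)\le\mathbb EQ+2H(Q)+3\le\psi(D).\qquad\blacksquare
$$

**Corollary 2.** Let $Y$ be a homogeneous diagram with support $T$. Let $Z$ be any random element of $T$, with the same maps, and put $D=H(Y)-H(Z)$. Then $k(Z,Y)\le2g\psi(D)$. If $Z$ is uniform on a subset of $T$, then $k(Z,Y)\le2g(D+3)$.

*Proof.* Apply Lemma 1 to the automorphism group and couple by $Y=\gamma Z$. Given $\gamma$, the variables $Y_i$ and $Z_i$ determine each other. So each of the $2g$ conditional entropies is at most $H(\gamma)$. ∎

## 4. Type classes and the square-root bound

For a count vector $a\in\mathbb Z_{\ge0}^S$, put $|a|=\sum_xa_x$. Let $T_a\subset S^{|a|}$ be the set of words with letter counts $a$, with the uniform law and coordinatewise maps. Permutations of positions show that $T_a$ is homogeneous.

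Put $t(a)=\ln|T_a|$ and $F(v)=|v|H(v/|v|)$, with $F(0)=0$. The function $F$ is continuous and homogeneous of degree one on $\mathbb R_{\ge0}^S$. The standard estimate for type classes is
$$
F(a)-N\ln(|a|+1)\le t(a)\le F(a).\tag{3}
$$

Let $a\vee b$ be the coordinatewise maximum. Appending a fixed word identifies $T_a$, as a diagram, with a subset of $T_{a\vee b}$. The same holds for $T_b$. Concatenation identifies $T_a\otimes T_b$ with a subset of $T_{a+b}$. Corollary 2 therefore gives
$$
k(T_a,T_b)\le2g\big(2t(a\vee b)-t(a)-t(b)+6\big),\tag{4}
$$
$$
k(T_a\otimes T_b,T_{a+b})\le2g\big(t(a+b)-t(a)-t(b)+3\big).\tag{5}
$$

Put $\iota_x=\ln(1/p_x)$ and
$$
r(a)=\sum_xa_x\iota_x-t(a)=-\ln p^{\otimes|a|}(T_a)\ge0.
$$
By (3),
$$
r(a)=|a|\,D(a/|a|\,\|\,p)+O\big(N\ln(|a|+1)\big).\tag{6}
$$
Since $r\ge0$, inequalities (4) and (5) imply
$$
k(T_a,T_b)\le2g\Big(\sum_x|a_x-b_x|\iota_x+r(a)+r(b)+6\Big),\tag{7}
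$$
$$
k(T_a\otimes T_b,T_{a+b})\le2g\big(r(a)+r(b)+3\big).\tag{8}
$$

From here through Section 6, $A=A^{(n)}$ is the count vector of $X^n$. We let $b=b^{(n)}$ be a most probable value of $A$, so that $T^{(n)}=T_b$. Then
$$
r(b)\le\mathbb E\,r(A)=H(A)\le\ln\binom{n+N}N\le\min\big(N\ln(n+1),\,2\sqrt{nN}\big).\tag{9}
$$
For the square-root bound, use $\ln\binom{n+N}N\le N\ln(1+n/N)+n\ln(1+N/n)$ and $\ln(1+u)\le\sqrt u$.

Moving one count from $x$ to $y$ cannot increase the probability of $b$. So $b_xp_y\le(b_y+1)p_x$ for all $x,y$. Summing over $y$, and separately over $x$, gives $np_x-1\le b_x\le(n+N)p_x$. Hence
$$
|b_x-np_x|\le\min(1,np_x)+Np_x.\tag{10}
$$

**Proof of the first bound in Theorem A.** If $n<N$, then (1) gives the bound $2gn\ln N$, which suffices.

Let $n\ge N$. By (10) and the binomial variance, $\mathbb E|A_x-b_x|\le2\sqrt{np_x}+Np_x$. Applying $\sqrt u\ln(1/u)\le1$ to $u=Np_x$ gives
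$$
\sum_x\sqrt{p_x}\,\iota_x\le\sum_x\big(\sqrt{p_x}\ln N+N^{-1/2}\big)\le\sqrt N\ln(eN).
$$
Also $NH(p)\le\sqrt{nN}\ln N$. Hence $\sum_x\mathbb E|A_x-b_x|\iota_x\le3\sqrt{nN}\ln(eN)$.

Since $X^n|a=T_a$, inequalities (2), (7) and (9) give
$$
k(X^n,T_b)\le2g\big(3\sqrt{nN}\ln(eN)+3H(A)+6\big)\le30g\sqrt{nN}\ln(eN).\qquad\blacksquare
$$

Write $\Phi(q)=[X(q)]$.

**Lemma 3.** If $|a^{(m)}|\to\infty$ and $a^{(m)}/|a^{(m)}|\to q$, then
$$
k\big(T_{a^{(m)}},X(q)^{|a^{(m)}|}\big)=o(|a^{(m)}|).
$$
In particular, $[T_{a^{(m)}}]/|a^{(m)}|\to\Phi(q)$. The map $\Phi$ is continuous on the simplex.

*Proof.* Apply the bound just proved to $X(q)$ on its support. By (10), the normalised most probable count vectors also converge to $q$. By (3), (4) and the continuity of $F$, their type classes are at distance $o(|a^{(m)}|)$ from $T_{a^{(m)}}$. This proves the first claim.

Passing to the limit in (4) now gives
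$$\|\Phi(q)-\Phi(q')\|\le2g\big(2F(q\vee q')-F(q)-F(q')\big),$$
which proves continuity. ∎

## 5. Linearising the tropical class

For $\kappa$, the lower-order terms in Corollary 2 disappear.

**Lemma 4.** (a) In the setting of Corollary 2, $\kappa(Z,Y)\le2g(H(Y)-H(Z))$.

(b) Let $Z$ be any random word in $S^n$, and let $q$ be the average of its one-letter marginals. Then
$$
\|[Z]-n\Phi(q)\|\le2g\big(nH(q)-H(Z)\big).
$$

*Proof.* In both cases choose count vectors $a^{(m)}$ of total $m$ on the range of $Z$, with $a^{(m)}/m$ converging to the law of $Z$. Lemma 3 and (3) give $[T_{a^{(m)}}]/m\to[Z]$ and $t(a^{(m)})/m\to H(Z)$.

In (a), $T_{a^{(m)}}$ is a subset of the homogeneous diagram $Y^m$. In (b), concatenation makes it a subset of one type class $T_{c^{(m)}}\subset S^{mn}$, where $c^{(m)}/(mn)\to q$. In each case apply Corollary 2, use $\kappa\le k$, divide by $m$, and let $m\to\infty$. ∎

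The next proposition is a vector-valued analogue of the identity $\sum_xq_x\iota_x-H(q)=D(q\|p)$. Let $e_x$ be the point mass at $x$.

**Proposition 5.** There is a linear map $L:\mathbb R^S\to\mathbf B$ such that
$$
\|\Phi(q)-Lq\|\le2gD(q\|p)\quad\text{for every law }q\text{ on }S.\tag{11}
$$
It satisfies $Lp=[X]$, $\|Le_x\|\le2g\iota_x$, and $\|L\xi\|=\|\xi\|_X$ for $\xi\in\mathbb R_0^S$. For every count vector $a$,
$$
\|[T_a]-La\|\le2g\,r(a).\tag{12}
$$

*Proof.* For $\bar q=\lambda q+(1-\lambda)q'$ with $\lambda\in[0,1]$, we have
$$
\|\Phi(\bar q)-\lambda\Phi(q)-(1-\lambda)\Phi(q')\|
\le2g\big(H(\bar q)-\lambda H(q)-(1-\lambda)H(q')\big).\tag{13}
$$
For $\lambda=j/n$, this is Lemma 4(b) applied to $X(q)^j\otimes X(q')^{n-j}$. The general case follows by continuity.

Fix $\xi\in\mathbb R_0^S$. For $s>0$ such that $p+s\xi$ is a law, put
$$
Q(s)=\frac{\Phi(p+s\xi)-\Phi(p)}s,\qquad \eta(s)=\frac{H(p+s\xi)-H(p)}s .
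$$
For $0<s<s'$, inequality (13) with $q=p+s'\xi$, $q'=p$ and $\lambda=s/s'$ gives
$$
\|Q(s)-Q(s')\|\le2g\big(\eta(s)-\eta(s')\big).\tag{14}
$$
As $s\downarrow0$, we have $\eta(s)\to\sum_x\xi_x\iota_x$. So $Q(s)$ is Cauchy and has a limit $L\xi\in\mathbf B$. In particular, the limit defining $\|\xi\|_X$ exists and equals $\|L\xi\|$.

The map $L$ is positively homogeneous. Apply (13) to $p+s\xi$ and $p+s\xi'$ with $\lambda=1/2$. The right side is $O(s^2)$, because $H$ is smooth near $p$. Dividing by $s$ and letting $s\downarrow0$ shows that $L$ is additive. Hence $L$ is linear on $\mathbb R_0^S$. Extend it to $\mathbb R^S$ by $Lp=\Phi(p)$.

In (14), take $\xi=q-p$ and $s'=1$, and let $s\downarrow0$. This gives (11). Since $\Phi(e_x)=0$, taking $q=e_x$ gives the bound on $Le_x$.

Finally, Lemma 4(b) gives
$$\|[T_a]-|a|\Phi(a/|a|)\|\le2g(F(a)-t(a)).$$
Adding $|a|$ times (11), with $q=a/|a|$, proves (12). ∎

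**Proof of the second bound in Theorem A.** We have $\min(1,np_x)\iota_x\le\ln(en)$. By Proposition 5, (9) and (10),
$$
\begin{aligned}
\kappa(X^n,T_b)&\le\|[T_b]-Lb\|+\|L(b-np)\|\\
&\le2g\big(N\ln(n+1)+N\ln(en)+N\ln N\big)\\
&\le4gN\ln(enN).\qquad\blacksquare
\end{aligned}
$$

## 6. Proof of Theorem B

Proposition 5 shows that $\|\cdot\|_X$ is a seminorm and that $\sigma(X)=\mathbb E\|L\zeta\|$.

### Lower bound

Let $Y$ be any homogeneous diagram, optimally coupled with $X^n$. Conditioning on $A$ does not increase any of the conditional entropies. Hence
$$
k(X^n,Y)\ge\sum_a\mathbb P(A=a)\,k(T_a,Y|a)\ge\sum_a\mathbb P(A=a)\,\big\|[T_a]-[Y|a]\big\|.
$$
By Lemma 4(a), the average of $\|[Y|a]-[Y]\|$ is at most $2gI(Y;A)\le2gH(A)$. By (12), the average of $\|[T_a]-La\|$ is at most $2gH(A)$. Therefore
$$
k(X^n,Y)\ge\mathbb E\|LA-[Y]\|-4gH(A).\tag{15}
$$

We use Zhai's central limit theorem [9, Theorem 1.1]. For i.i.d. centred vectors in $\mathbb R^d$ of Euclidean norm at most $\beta$, it bounds the quadratic Wasserstein distance between their normalised sum and the Gaussian with the same covariance by $5\sqrt d\,\beta(1+\ln n)/\sqrt n$.

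Thus $A$ and $\zeta$ can be coupled so that $\mathbb E|A-np-\sqrt n\,\zeta|_2=O_N(\ln n)$. The map $L$ is bounded. With $y=n[X]-[Y]$, inequalities (15) and (9) give
$$
k(X^n,Y)\ge\mathbb E\|\sqrt n\,L\zeta+y\|-O_X(\ln n),
$$
uniformly in $Y$. Since $\zeta$ and $-\zeta$ have the same law,
$$
\mathbb E\|\sqrt nL\zeta+y\|
=\tfrac12\,\mathbb E\big(\|\sqrt nL\zeta+y\|+\|\sqrt nL\zeta-y\|\big)
\ge\sqrt n\,\sigma(X).
$$
This proves the lower bound.

### Upper bound

Proposition 5 controls only $\kappa$. To control $k$, we concentrate the difference between two types in a block of length about $K\sqrt n$. On that block the first-order estimate of Lemma 3 is accurate enough.

**Lemma 6.** If $|a^{(n)}|=n$ and $(a^{(n)}-np)/\sqrt n\to\xi$, then
$$
\limsup_{n\to\infty}\frac{k(T_{a^{(n)}},T_{b^{(n)}})}{\sqrt n}\le\|\xi\|_X.
$$

*Proof.* We drop the superscripts. Fix $K>0$ so large that $p+\xi/K$ is strictly positive. Put
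$$
c=\lfloor(n-K\sqrt n)p\rfloor,\qquad u=a-c,\qquad v=b-c,
$$
rounding coordinatewise. Then $u/\sqrt n\to Kp+\xi$, and $v/\sqrt n\to Kp$ by (10). For large $n$, all three are count vectors, and $|u|=|v|\sim K\sqrt n$.

Compare $T_a$, $T_c\otimes T_u$, $T_c\otimes T_v$ and $T_b$ in turn. By (8),
$$
k(T_a,T_b)\le k(T_u,T_v)+2g\big(2r(c)+r(u)+r(v)+6\big).
$$
Since $c/|c|=p+O(1/n)$, estimate (6) gives $r(c)=O(\ln n)$. It also gives
$$
r(v)=o(\sqrt n),\qquad r(u)/\sqrt n\to K\,D(p+\xi/K\,\|\,p).
$$
By Lemma 3 and the definition of $\kappa$,
$$
k(T_u,T_v)/\sqrt n\to K\,\kappa(X(p+\xi/K),X).
$$
So the limit superior is at most
$$
K\,\kappa(X(p+\xi/K),X)+2gK\,D(p+\xi/K\,\|\,p).
$$
Let $K\to\infty$. The first term tends to $\|\xi\|_X$, and the second is $O(1/K)$. ∎

By the central limit theorem and Skorokhod representation, we may realise the $A^{(n)}$ and $\zeta$ on one probability space so that $(A^{(n)}-np)/\sqrt n\to\zeta$ almost surely. Put $R_n=k(T_A,T_b)/\sqrt n$. Lemma 6 gives $\limsup R_n\le\|\zeta\|_X$ almost surely.

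By (7),
$$
R_n\le2g\sum_x\frac{|A_x-b_x|}{\sqrt n}\,\iota_x+2g\,\frac{r(A)+r(b)+6}{\sqrt n}.
$$
The first term is bounded in $L^2$. The second tends to zero in $L^1$, by (9). Hence $(R_n)$ is uniformly integrable, and $\limsup\mathbb ER_n\le\sigma(X)$. Finally, (2) gives
$$
k(X^n,T_b)\le\sqrt n\,\mathbb ER_n+2gH(A)\le\sigma(X)\sqrt n+o(\sqrt n).\qquad\blacksquare
$$

## 7. Proof of Theorem C

**(a)** Apply the left inequality in (1) to $X(p+s\xi)$ and $X$, divide by $s$, and let $s\downarrow0$. This gives
$$
\|\xi\|_X\ge\sum_i\Big|\sum_x\xi_x\ln p_i(f_i(x))\Big|.\tag{16}
$$
For $\xi=\zeta$, the inner sum is a centred Gaussian variable of variance $V_i$. Its mean absolute value is $\sqrt{2V_i/\pi}$, which proves the inequality.

For chains, $\kappa$ equals the $\ell^1$ distance between entropy vectors [1, §9.3], so (16) is an equality. For completeness, here is the argument. A homogeneous chain whose spaces have sizes $m_i$ is isomorphic to $(\lfloor m_iU\rfloor)_i$, with $U$ uniform on $[0,1)$. Couple two such chains using the same $U$. The pair at level $i$ takes at most $m_i+m_i'$ values, so it contributes at most $|\ln(m_i/m_i')|+2\ln2$ to $k$. Now apply this to type classes and use Lemma 3.

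**(b)** Let $u,u'$ be the laws of $Y,Y'$, and let $S_Y\subset S$ be the support of $Y$. The map $\Phi$ is invariant under automorphisms of $X$, and hence so is $L$. Averaging over the automorphisms of the two components gives
$$
L\xi=\xi(S_Y)\,L(u-u')\qquad(\xi\in\mathbb R_0^S).
$$

Let $a,a'$ be count vectors on the two components. Every level of $T_{a+a'}$ reveals which positions belong to which component. Therefore
$$
T_{a+a'}\cong T_a\otimes T_{a'}\otimes C,
$$
where $C$ is uniform on $\binom{|a|+|a'|}{|a|}$ points and all its maps are identities. By Lemma 3 and the symmetry of the binomial coefficient,
$$
\Phi(\lambda u+(1-\lambda)u')=\lambda[Y]+(1-\lambda)[Y']+c(\lambda),\qquad c(\lambda)=c(1-\lambda),
$$
for $0<\lambda<1$. A symmetric difference quotient at $\lambda=1/2$ yields $L(u-u')=[Y]-[Y']$. Since $\zeta(S_Y)$ has variance $1/4$, we obtain $\sigma(X)=\kappa(Y,Y')/\sqrt{2\pi}$.

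**(c)** We use the Schatten norm $|M|_{2j}=(\operatorname{tr}(MM^{\mathsf T})^j)^{1/(2j)}$. It is entrywise monotone on nonnegative matrices. For a biadjacency matrix, its $2j$-th power counts the closed walks of length $2j$ that start on the left side.

*Claim.* If $Y,Y'$ are homogeneous diagrams of bipartite graphs, with biadjacency matrices $M,M'$, then
$$
|M|_{2j}\le2e^{4k(Y,Y')}|M'|_{2j}.\tag{17}
$$

Put $d=k(Y,Y')$ and take an optimal coupling. For $i=1,2$, let $R_i$ be the zero-one matrix of pairs $(y,y')$ such that
$$
\mathbb P(Y_i=y\mid Y_i'=y')\ge e^{-2d}\quad\text{and}\quad\mathbb P(Y_i'=y'\mid Y_i=y)\ge e^{-2d}.
$$
Its row and column sums are at most $e^{2d}$, so its operator norm is at most $e^{2d}$.

The negative logarithms of these four conditional probabilities, evaluated at the random point, have total mean at most $d$. By Markov's inequality, $R_1(Y_1,Y_1')=R_2(Y_2,Y_2')=1$ with probability at least $1/2$. So there is a set $E$ containing at least half the edges of $Y$ whose matrix satisfies $M_E\le R_1M'R_2^{\mathsf T}$ entrywise. Hence $|M_E|_{2j}\le e^{4d}|M'|_{2j}$.

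The average of $M_E$ over the automorphisms of $Y$ is $\alpha M$, with $\alpha\ge1/2$. The triangle inequality now proves (17).

Return to the graph of $X$. Let $W$ be its set of closed walks of length $2j$ starting on the left. For a law $v$ on the edges, define
$$
\Lambda(v)=\max\{H(\pi):\pi\text{ is a law on }W\text{ whose }2j\text{ edge marginals all equal }v\}.
$$
The feasible set is nonempty, because a walk can go back and forth along one edge. The function $\Lambda$ is concave.

By rotation and reflection symmetry, the uniform law on $W$ has all its edge marginals equal to one rational law $q$. The hypothesis says that $q\ne p$. The uniform law is the unique entropy maximiser on $W$, so $\Lambda(q)=\ln|W|>\Lambda(p)$.

Let $v$ be rational and let $n\to\infty$ through the factorials. A closed walk in the graph $T_{nv}$ is a word in $W^n$ whose empirical law is feasible for $\Lambda(v)$. Rational points are dense in this rational polytope. By (3), the number of such walks is $\exp(n\Lambda(v)+o(n))$.

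For rational $s\in(0,1)$, put $q_s=p+s(q-p)$. Apply (17) to $T_{nq_s}$ and $T_{np}$, and use Lemma 3. Together with concavity, this gives
$$
s\big(\Lambda(q)-\Lambda(p)\big)\le\Lambda(q_s)-\Lambda(p)\le8j\,\kappa(X(q_s),X).
$$
Hence $\|q-p\|_X>0$. Since $\zeta$ has full support in $\mathbb R_0^S$, it follows that $\sigma(X)>0$. ∎

## 8. Proof of Theorem D

Recall that $\varepsilon_n\ge0$ and $\varepsilon_n\to0$.

**(a)** Apply Lemma 4(b) to $Z^{(mn)}$, viewed as a word of length $m$ over $S^n$. By stationarity,
$$
\Big\|\frac{[Z^{(mn)}]}{mn}-\frac{[Z^{(n)}]}n\Big\|\le2g(\varepsilon_n-\varepsilon_{mn})\le2g\varepsilon_n.
$$
Comparing both the $m$-th and the $n$-th term with the $mn$-th shows that the sequence is Cauchy. Letting $m\to\infty$ gives the stated bound.

**(b)** Fix a block length $\ell$. All error terms below may depend on $\ell$.

Let $\tau$ be the shift on the path space. Since $\tau$ is ergodic, $\tau^\ell$ has at most $\ell$ ergodic components, which $\tau$ permutes cyclically. By concavity of entropy, on some component $\Omega_0$ the conditional law $q$ of $Z^{(\ell)}$ satisfies $H(q)\le H(Z^{(\ell)})$.

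Let $\theta\in\{0,\dots,\ell-1\}$ be the least shift that takes the path into $\Omega_0$. Put $m=\lfloor n/\ell\rfloor-1$ and
$$
W=(Z_{\theta+1},\dots,Z_{\theta+m\ell})\in(S^\ell)^m.
$$
At each level of the diagram, $W$ and $Z^{(n)}$ determine each other given $\theta$ and at most $2\ell$ further letters. Thus $k(Z^{(n)},W)=O(1)$.

Let $A$ be the count vector of $W$ over the alphabet $S^\ell$. Then $H(A)=O(\ln n)$, and $A/m\to q$ almost surely by the ergodic theorem. Consequently,
$$
H(W|A)\ge nh-O(\ln n),\qquad \mathbb E\,t(A)=mH(q)+o(n)\le n(h+\varepsilon_\ell)+o(n).
$$
Choose deterministic count vectors $c$ with $|c|=m$ and $c/m\to q$. By (3), (4) and bounded convergence, $\mathbb E\,k(T_A,T_c)=o(n)$.

The diagram $W|a$ is supported in $T_a$. By (2), Corollary 2 and the concavity of $\psi$,
$$
\begin{aligned}
k(W,T_c)&\le2gH(A)+2g\,\psi\big(\mathbb E\,t(A)-H(W|A)\big)+\mathbb E\,k(T_A,T_c)\\
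&\le2gn\varepsilon_\ell+o(n).
\end{aligned}
$$
Since $T_c$ is homogeneous, $\limsup_n\delta(Z^{(n)})/n\le2g\varepsilon_\ell$. Let $\ell\to\infty$. ∎

## 9. Questions left open

Homogeneous diagrams have $\sigma=0$. I do not know whether they are the only such diagrams. I also make no claim that the dependence on $N$ in Theorem A, or the order $\ln n$ of its bound for $\kappa$, is optimal.
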